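\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\MM}{\mathbb M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ca}[1]{{\mathcal #1}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology of definably amenable groups]{Cohomology of definably amenable groups: acyclicity of $G^{00}$ and cocycles of finite VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

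\begin{abstract}
Berarducci proved that the infinitesimal subgroup $G^{00}$ of a definably compact group in an o-minimal field is acyclic. We prove an acyclicity theorem which needs neither o-minimality nor a topology on $G$. For every definably amenable NIP group, $G^{00}$ is acyclic for definable cochains, and the definable group cohomology of $G$ is the cohomology of the classifying space of $G/G^{00}$. The method also applies to ordinary groups. A cohomology class of an amenable group is represented by a cocycle of finite VC-dimension if and only if it is a characteristic class of a homomorphism to a compact Lie group, and this holds uniformly in the group.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a definably compact group in an o-minimal expansion of a field. Berarducci \cite{B} showed that $G^{00}$ has the sheaf cohomology of a point, and deduced that $G$ has the cohomology of the Lie group $G/G^{00}$. The compact group $G/G^{00}$ exists for every group definable in an NIP theory, but in that generality $G$ comes with no topology. We show that $G/G^{00}$ still determines the cohomology of $G$, provided that $G$ is definably amenable and that we use the definable bar complex of $G$. In every degree and for all constant coefficients, the definable cohomology of $G$ is the cohomology of the classifying space of $G/G^{00}$, and $G^{00}$ is acyclic (Theorem \ref{acyclic}). There is a parallel result for the Kim--Pillay Galois group of a theory (Theorem \ref{galois}).

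Our second main result has no model theory in its statement. On an amenable group, the cocycles of finite VC-dimension represent exactly the characteristic classes of homomorphisms to compact Lie groups. Moreover, once the degree, the set of values and a bound on the VC-dimension are fixed, finitely many classes of compact Lie groups account for all such cocycles on all amenable groups (Theorem \ref{vc}). The uniformity gives the theorem content for finite groups, where it is an arithmetic regularity theorem for cohomology with no error term.

We fix the terminology. We work in a universal domain $\MM$, and $M\prec\MM$ is a small model over which the groups under discussion are defined. A family of sets has {\bf VC-dimension} at most $d$ if there is no set of size $d+1$ all of whose subsets are traces of members of the family. A theory is {\bf NIP} if all its definable families have finite VC-dimension. A definable group $G$ is {\bf definably amenable} if its definable subsets carry a left invariant finitely additive probability measure. This covers stable groups, solvable groups, and definably compact groups in o-minimal fields. The group has {\bf fsg} if there is a global type in $G$ all of whose left translates are finitely satisfiable in one small model. In an NIP theory, and for fsg groups in any theory, there is a least type-definable subgroup $G^{00}$ of bounded index. It is normal, and $G/G^{00}$ is a compact group in the logic topology (see \cite{HPP}). Compact spaces will always be Hausdorff.

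Throughout, $A$ is an abelian group on which all groups act trivially. An {\bf $n$-cochain} on a group $G$ is a function $c\colon G^{n+1}\to A$ with $c(gg_0,\dots,gg_n)=c(g_0,\dots,g_n)$. Its coboundary is $\delta c=\sum_i(-1)^ic\circ d_i$, where $d_i$ omits the $i$-th entry, and the resulting cohomology is $H^*(G;A)$. A cochain on a type-definable group is {\bf definable} over $M$ if it has finite image and its level sets are relatively definable over $M$. Such cochains form a subcomplex, whose cohomology we denote by $H^*_M(G;A)$. A function $c\colon G^{n+1}\to A$ with finite image has {\bf VC-dimension} at most $d$ if, for each $i\le n$ and $a\in A$, the sets
\[\{x\in G\mid c(g_0,\dots,g_{i-1},x,g_{i+1},\dots,g_n)=a\}\qquad(g_j\in G)\]
form a family of VC-dimension at most $d$. Thus only one variable is tested at a time. Finally, a {\bf characteristic class} of $G$ is a class $\rho^*u\in H^n(G;A)$, where $\rho\colon G\to K$ is a homomorphism to a compact Lie group and $u\in H^n(BK;A)$.

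The o-minimal comparison theorem of \cite{B} was extended to homotopy in \cite{BMO,BM} and to other quotients in \cite{AB}. Definable group cohomology was used in the o-minimal setting by Edmundo \cite{E}, and definable $2$-cocycles with finite image underlie the examples of Conversano--Pillay \cite{CP} and Gismatullin--Krupi\'nski \cite{GK}. The classical model for Theorem \ref{acyclic} is Wigner's theorem \cite{W} that Borel cochains on a Lie group compute the cohomology of its classifying space. Subsets of finite groups of bounded VC-dimension are known to be approximately unions of translates of Bohr sets, by work of Alon--Fox--Zhao \cite{AFZ}, Sisask \cite{Si} and Conant--Pillay--Terry \cite{CPT}. The passage from an ultraproduct back to its factors at the end of our proof follows \cite{CPT,CHP}.

The idea of the proofs is to use a generic type as the vertex of a cone. The resulting chain homotopy is in general not definable, and we do not try to give it any regularity. We use only that it sends each simplex to a chain of bounded length. For compact spaces of simplices this turns out to be enough (Lemma \ref{vietoris}).

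\section{Joins}
A {\bf semi-simplicial set} $X_\bullet$ is a sequence of sets $X_n$, $n\ge0$, with face maps $d_0,\dots,d_n\colon X_n\to X_{n-1}$ such that $d_id_j=d_{j-1}d_i$ for $i<j$. In a {\bf semi-simplicial space} the $X_n$ are topological spaces and the face maps are continuous. We write $\ZZ[X_\bullet]$ for the chain complex of free abelian groups on the underlying sets, with $\partial=\sum(-1)^id_i$. The {\bf length} $|z|$ of a chain is the sum of the absolute values of its coefficients.

For a group $\Gamma$, let $B_n\Gamma\cong\Gamma^n$ be the quotient of $\Gamma^{n+1}$ by left translation. Consider a semi-simplicial map $v\colon X_\bullet\to B_\bullet\Gamma$, where $X_0$ is a point, and put
\[Y_n=X_n\times_{B_n\Gamma}\Gamma^{n+1}.\]
Then $Y_\bullet$ is a semi-simplicial set with a free action of $\Gamma$ and with quotient $X_\bullet$. The coordinates of $y\in Y_n$ in $\Gamma^{n+1}$ will be called its vertices. Note that $Y_0=\Gamma$. We adjoin an empty simplex $\emptyset$ as the only face of each element of $Y_0$.

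\begin{definition}
A {\bf join} for $v$ is a family of $\Gamma$-equivariant maps $Y_n\times\Gamma\to Y_{n+1}$, written $(y,\gamma)\mapsto y*\gamma$, such that
\[d_{n+1}(y*\gamma)=y,\qquad d_i(y*\gamma)=(d_iy)*\gamma\quad(0\le i\le n),\]
where $\emptyset*\gamma=\gamma$. No continuity is required.
\end{definition}

Iterated joins are bracketed from the left. The vertices of $y*\gamma$ are those of $y$ followed by $\gamma$.

\begin{lemma}\label{prism}
If $v$ has a join, there are a chain map $s\colon\ZZ[B_\bullet\Gamma]\to\ZZ[X_\bullet]$ and homomorphisms $P\colon\ZZ[X_n]\to\ZZ[X_{n+1}]$ such that
\[vs=1,\qquad vP=0,\qquad\partial P+P\partial=sv-1,\]
and such that $|sb|\le|b|$ and $|Px|\le2(n+1)|x|$ in degree $n$.
\end{lemma}
\begin{proof}
The map $(\gamma_0,\dots,\gamma_n)\mapsto\gamma_0*\dots*\gamma_n$ is equivariant and commutes with the faces. It induces $s$, and $vs=1$.

Let $y\in Y_n$ have vertices $\gamma_0,\dots,\gamma_n$. For subsets $I$ and $J=\{j_1<\dots<j_k\}$ of $\{0,\dots,n\}$, put
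\[\langle I\mid J\rangle=y_I*\gamma_{j_1}*\dots*\gamma_{j_k},\]
where $y_I$ is the face of $y$ spanned by $I$. The faces of $\langle I\mid J\rangle$ are obtained by deleting one index from $I$ or from $J$. The symbols attached to $d_jy$ are those attached to $y$ in which $j$ does not occur. Consider the prism operator
\[Qy=\sum_{i=0}^n(-1)^i\langle0,\dots,i\mid i,\dots,n\rangle.\]
In $\partial Qy$, the terms in which one copy of the repeated index is deleted telescope to $\langle\emptyset\mid0,\dots,n\rangle-y$. The remaining terms add up to $-Q\partial y$. Since $Q$ is equivariant it descends to $\ZZ[X_\bullet]$, where $\partial Q+Q\partial=sv-1$. As $sv$ is an idempotent chain map, $P=(1-sv)Q$ has the required properties.
\end{proof}

\section{Types}
Joins will come from global types. Let $G$ be a group type-definable over $M$ and let $\pi\colon G\to\Gamma$ be a surjective homomorphism such that $\pi(g)$ depends only on $\tp(g/M)$. Suppose that we are given $v\colon X_\bullet\to B_\bullet\Gamma$ and surjections $t\colon G^{n+1}\to X_n$ with the following properties. The maps $t$ commute with the faces and are invariant under left translation, $t(\sigma)$ depends only on $\tp(\sigma/M)$, and $v(t(\sigma))$ is the class of $\pi(\sigma)$. Then
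\[\sigma\longmapsto[\sigma]=(t(\sigma),\pi(\sigma))\]
maps $G^{n+1}$ onto $Y_n$, and $[g\sigma]=\pi(g)[\sigma]$.

\begin{lemma}\label{generic}
In this situation, assume that there is a global type $p$ in $G$ such that
\begin{equation}\label{cone}
[\sigma]=[\sigma']\ \text{ and }\ a\models p|M\sigma\sigma'\quad\Longrightarrow\quad t(\sigma,a)=t(\sigma',a).
\end{equation}
Then $v$ has a join.
\end{lemma}
\begin{proof}
Condition \eqref{cone} says that for $a\models p|M\sigma$ the point $t(\sigma,a)$ depends only on $[\sigma]$. Since $t(\sigma,ga)=t(g^{-1}\sigma,a)$, it passes to the left translates of $p$. So we may assume that $\pi(a)=1$ for $a\models p|M$.

Given $y=[\sigma]$ and $\gamma=\pi(g)$, choose $a\models p|M\sigma g$ and set $y*\gamma=[\sigma,ga]$. The vertices of this simplex are those of $y$ followed by $\gamma$. Its image in $X_{n+1}$ is $t(g^{-1}\sigma,a)$, which depends only on $[g^{-1}\sigma]=\gamma^{-1}y$. Hence $y*\gamma$ is well defined. The same $g$ and $a$ can be used for every face of $\sigma$, and this gives the identities for the faces. Finally, if $h\in G$ and $a\models p|M\sigma gh$, then
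\[\pi(h)y*\pi(h)\gamma=[h\sigma,hga]=\pi(h)(y*\gamma).\qedhere\]
\end{proof}

For a type-definable group $H$, let $S_n(H)$ be the Stone space of the types over $M$ of elements of $H^n$, and put
\[t(g_0,\dots,g_n)=\tp(g_0^{-1}g_1,\dots,g_0^{-1}g_n/M).\]
The face maps of $B_\bullet H$ are definable, so $S_\bullet(H)$ is a semi-simplicial profinite space. The cochains on $H$ definable over $M$ are exactly the locally constant functions $S_n(H)\to A$.

\begin{fact}\label{fgeneric}
Let $G$ be a definably amenable group in an NIP theory, or an fsg group in any theory. Then there is a global type $p$ in $G$ whose left stabilizer is $G^{00}$ and all of whose left translates are invariant over $M$.
\end{fact}
The NIP case is due to Hrushovski and Pillay \cite[\S5]{HP}, see also \cite[Fact 3.3]{CS}. For the fsg case see \cite[Prop. 4.2, Cor. 4.3, Rem. 4.4]{HPP}.

\begin{proposition}\label{nipjoin}
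Let $G$ be as in Fact \ref{fgeneric} and let $\pi\colon G\to G/G^{00}$ be the projection. Let $\Lambda$ be a closed subgroup of $G/G^{00}$ and let $H=\pi^{-1}(\Lambda)$. Then the continuous map $v\colon S_\bullet(H)\to B_\bullet\Lambda$ induced by $\pi$ has a join.
\end{proposition}
\begin{proof}
Take $p$ as in Fact \ref{fgeneric}. Since $G^{00}$ is normal, we can translate $p$ so that it lies in $G^{00}\subset H$. We check \eqref{cone}. Suppose that $[\sigma]=[\sigma']$, and let $g_0,g_0'$ be the first entries of $\sigma,\sigma'$. The tuples $\tau=g_0^{-1}\sigma$ and $\tau'=g_0'^{-1}\sigma'$ have the same type over $M$. Moreover $g_0'g_0^{-1}\in G^{00}$, so $g_0^{-1}p$ and $g_0'^{-1}p$ are the same $M$-invariant type $q$. If $a\models p|M\sigma\sigma'$, then $g_0^{-1}a\models q|M\tau$ and $g_0'^{-1}a\models q|M\tau'$. By the invariance of $q$, the tuples $(\tau,g_0^{-1}a)$ and $(\tau',g_0'^{-1}a)$ have the same type over $M$. This means that $t(\sigma,a)=t(\sigma',a)$.
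\end{proof}

\section{Cohomology}
For a semi-simplicial space $X_\bullet$, let $H^*(X_\bullet;A)$ be its sheaf cohomology with constant coefficients, that is, the cohomology of the double complex formed by the sections of the Godement resolutions of $A$ on the spaces $X_n$. We need the following standard properties (see \cite[\S\S5--6]{D}).

There is a natural spectral sequence $E_1^{ij}=H^j(X_i;A)\Rightarrow H^{i+j}(X_\bullet;A)$. In particular a locally constant cocycle $X_n\to A$ defines a class in $H^n(X_\bullet;A)$. If the $X_i$ are profinite or discrete, the locally constant cochains compute $H^*(X_\bullet;A)$. Thus
\begin{equation}\label{stone}
H^*(S_\bullet(H);A)=H^*_M(H;A).
\end{equation}
If $K$ is a compact Lie group or a discrete group, $H^*(B_\bullet K;A)$ is naturally the singular cohomology of the classifying space $BK$. For any compact group $\Gamma$ we write $H^*(B\Gamma;A)$ for $H^*(B_\bullet\Gamma;A)$. By the Peter--Weyl theorem, the continuity of the cohomology of compact spaces and the spectral sequence,
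\begin{equation}\label{limit}
H^*(B\Gamma;A)=\varinjlim_KH^*(BK;A),
\end{equation}
where $K$ ranges over the Lie quotients of $\Gamma$.

We also need descent for surjections of compact spaces, which we state in the form used by Clausen and Scholze. Fix an uncountable strong limit cardinal larger than the spaces under consideration. Let $\ca C$ be the site of the compact spaces of smaller cardinality, a covering being a finite jointly surjective family of continuous maps. For $X\in\ca C$ let $\underline{\ZZ}[X]$ be the sheaf associated with the presheaf $T\mapsto\ZZ[C(T,X)]$, where $C(T,X)$ is the set of continuous maps.

\begin{fact}[{\cite{Dy}, see also \cite[Thm. 3.2]{Sch}}]\label{descent}
For $X\in\ca C$ the natural map $H^*(X;A)\to\Ext^*_{\ca C}(\underline{\ZZ}[X],A)$ is an isomorphism.
\end{fact}

The map is induced by a morphism of topoi which is functorial in $X$. By the spectral sequence it therefore gives a natural isomorphism $H^*(X_\bullet;A)\cong\Ext^*_{\ca C}(\underline{\ZZ}[X_\bullet],A)$ for semi-simplicial compact spaces.

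The next lemma takes the place of the Vietoris--Begle theorem in \cite{B}.

\begin{lemma}\label{vietoris}
Let $v\colon X_\bullet\to Z_\bullet$ be a continuous map of semi-simplicial compact spaces. Let $D$ be the mapping cone of $\ZZ[X_\bullet]\to\ZZ[Z_\bullet]$, so that
\[D_n=\ZZ[X_{n-1}]\oplus\ZZ[Z_n],\qquad\partial(x,z)=(-\partial x,\,vx+\partial z).\]
Suppose that for all $n,k$ there is $\ell$ such that every cycle in $D_n$ of length at most $k$ bounds a chain of length at most $\ell$. Then $v^*\colon H^*(Z_\bullet;A)\to H^*(X_\bullet;A)$ is an isomorphism.
\end{lemma}
\begin{proof}
By Fact \ref{descent} it suffices to show that the cone of $\underline{\ZZ}[X_\bullet]\to\underline{\ZZ}[Z_\bullet]$ is exact. This cone is associated with the complex of presheaves
\[D_n(T)=\ZZ[C(T,X_{n-1})]\oplus\ZZ[C(T,Z_n)].\]
So we must show that a cycle $\zeta\in D_n(T)$ becomes a boundary on a covering of $T$.

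Write $\zeta$ as a signed sum of $k$ continuous maps. For each $u\in T$ the chain $\zeta(u)\in D_n$ is a cycle of length at most $k$. Hence
\begin{equation}\label{filling}
\partial(\epsilon_1w_1+\dots+\epsilon_rw_r)-\zeta(u)=0
\end{equation}
for some $r\le\ell$, signs $\epsilon_j$, and points $w_j\in W_j$, where each $W_j$ is one of the spaces $X_n$ and $Z_{n+1}$. Expand the left side of \eqref{filling} as a signed sum of points, without cancelling. The sum vanishes exactly when its terms can be matched in pairs, the two terms of a pair having opposite signs and being the same point of $X_{n-1}$ or of $Z_n$. Call the data consisting of $r$, the $\epsilon_j$, the $W_j$ and the matching a pattern. There are finitely many patterns.

For a pattern $\alpha$, let $T_\alpha\subset T\times W_1\times\dots\times W_r$ be the set of the $(u,w_1,\dots,w_r)$ for which the matched terms are equal. Each term is a continuous function of $u$ or of some $w_j$, so $T_\alpha$ is closed, hence compact. By \eqref{filling} the projections $T_\alpha\to T$ form a covering. On $T_\alpha$ the coordinates $w_j$ are continuous maps, and the matched terms are equal as maps. Therefore the restriction of $\zeta$ to $T_\alpha$ is the boundary of $\sum\epsilon_jw_j\in D_{n+1}(T_\alpha)$.
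\end{proof}

\begin{proposition}\label{comparison}
Let $\Gamma$ be a compact group, let $X_\bullet$ be a semi-simplicial compact space, and let $v\colon X_\bullet\to B_\bullet\Gamma$ be a continuous map which has a join. Then $v^*\colon H^*(B\Gamma;A)\to H^*(X_\bullet;A)$ is an isomorphism.
\end{proposition}
\begin{proof}
Take $s$ and $P$ from Lemma \ref{prism}. Let $(x,b)\in D_n$ be a cycle of the mapping cone, so that $\partial x=0$ and $\partial b=-vx$. Put $x'=Px+sb$. Then $\partial x'=(svx-x)-svx=-x$ and $vx'=b$. Thus $(x,b)=\partial(x',0)$, and $|x'|\le2n|x|+|b|$. Now apply Lemma \ref{vietoris}.
\end{proof}

\section{Acyclicity}

\begin{theorem}\label{acyclic}
Let $G$ be a definably amenable group in an NIP theory, or an fsg group in any theory. Let $M$ be any model over which $G$ is defined and let $A$ be any abelian group. Then $H^n_M(G^{00};A)=0$ for all $n>0$, and the projection $\pi\colon G\to G/G^{00}$ induces an isomorphism
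\[H^*(B(G/G^{00});A)\cong H^*_M(G;A).\]
More generally $H^*(B\Lambda;A)\cong H^*_M(\pi^{-1}(\Lambda);A)$ for every closed subgroup $\Lambda$ of $G/G^{00}$.
\end{theorem}
\begin{proof}
The last statement follows from Propositions \ref{nipjoin} and \ref{comparison} together with \eqref{stone}. The other two are the cases $\Lambda=1$ and $\Lambda=G/G^{00}$.
\end{proof}

The isomorphism is a pull-back along $v$, so it commutes with definable homomorphisms and with enlarging $M$. We obtain:

\begin{corollary}
For $G$ as above and $N\succ M$, the map $H^*_M(G;A)\to H^*_N(G;A)$ is an isomorphism. In particular a cocycle definable with arbitrary parameters is definably cohomologous to one definable over $M$.
\end{corollary}

\begin{example}
If $G$ is stable, $H^*_M(G;A)$ is the continuous cohomology of the profinite group $G/G^0$. If $G$ is definably compact in an o-minimal field, it is the cohomology of the classifying space of a compact Lie group. In this case, for $M$ sufficiently saturated, we may also give the sets $S_n(G)$ the spectral topology. By \cite{B}, applied to each power $G^n$, the resulting semi-simplicial space again has the cohomology of $B(G/G^{00})$. So the spectral and the Stone topology give $S_\bullet(G)$ the same cohomology, although they do not do so for the single spaces $S_n(G)$.
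\end{example}

The argument also applies to Galois groups. Let $m$ enumerate a small model of a complete theory $T$, and let $E$ be the set of realizations of $\tp(m)$. Define a semi-simplicial profinite space by letting $S_n(T)$ be the space of types over $\emptyset$ of elements of $E^{n+1}$. Let $\Gamma$ be the Kim--Pillay group of $T$, namely the compact group of automorphisms of the set $\mathrm{bdd}(\emptyset)$ of bounded hyperimaginaries \cite{CLPZ}.

\begin{theorem}\label{galois}
Suppose that $T$ is NIP and that no type over $\emptyset$ forks over $\emptyset$. Then the locally constant cochains on $S_\bullet(T)$ compute $H^*(B\Gamma;A)$.
\end{theorem}
\begin{proof}
An automorphism fixing $m$ fixes $\mathrm{bdd}(\emptyset)$. So there is a map $\pi\colon E\to\Gamma$ sending $f(m)$ to the class of the automorphism $f$. It is equivariant, and it factors continuously through the types over $m$ (see \cite{CLPZ}). Hence it induces a continuous map $v\colon S_\bullet(T)\to B_\bullet\Gamma$. The corresponding set $Y_n$ is the set of types over $\mathrm{bdd}(\emptyset)$ of elements of $E^{n+1}$.

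Let $p$ be a global extension of $\tp(m)$ which does not fork over $\emptyset$. By \cite[\S2]{HP} it is invariant over $\mathrm{bdd}(\emptyset)$, so $\gamma p$ is defined for $\gamma\in\Gamma$ and has the same property. We may assume that $\pi$ takes the value $1$ on $p$. If $y=\tp(\sigma/\mathrm{bdd}(\emptyset))$, let $y*\gamma$ be the type over $\mathrm{bdd}(\emptyset)$ of $(\sigma,a)$, where $a\models\gamma p|m\sigma$. By invariance this is well defined, and it is equivariant and compatible with the faces. So Proposition \ref{comparison} applies.
\end{proof}

\begin{remark}
Let $G$ be as in Theorem \ref{acyclic}. The $M$-invariant cochains on $G$ are the arbitrary functions on $S_n(G)$. By Lemma \ref{prism} they compute the cohomology of $G/G^{00}$ as an abstract group. If $G/G^{00}$ is a Lie group, Milnor's conjecture \cite{Mi} for it is therefore equivalent to the statement that definable and invariant cochains on $G$ give the same cohomology with finite coefficients. We do not prove this, nor the acyclicity of $G^{00}$ for arbitrary cochains with finite coefficients.
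\end{remark}

\section{VC-dimension}
We now turn to abstract groups. One direction of the theorem is formal.

\begin{lemma}\label{semialg}
Let $K\subset U(N)$ be a compact Lie group, regarded as a group definable in the real field, and let $u\in H^n(BK;A)$. There is a semialgebraic cocycle $w\colon K^{n+1}\to A$ with finite image which represents the pull-back of $u$ under the standard part map $S_\bullet(K)\to B_\bullet K$. For every homomorphism $\rho\colon G\to K$ the cocycle $w\circ\rho$ represents $\rho^*u$, and its VC-dimension is bounded in terms of $w$ alone.
\end{lemma}
\begin{proof}
Compact linear groups are real algebraic, and $w$ exists by \eqref{stone} with $M=\RR$. The map $B_\bullet G\to B_\bullet K$ factors through the realized types in $S_\bullet(K)$, so $w\circ\rho$ represents $\rho^*u$. The real field is NIP, and composing with $\rho$ does not increase the VC-dimension.
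\end{proof}

For the other direction we cannot quote Theorem \ref{acyclic}, since a group equipped with a cocycle of finite VC-dimension need not be an NIP structure. We will construct a smaller space $X_\bullet$ to which Lemma \ref{generic} applies. Recall that finite VC-dimension is preserved by boolean combinations, and by exchanging the two variables of a binary relation. We need two further facts.

\begin{fact}\label{approx}
For all $d$ and $\varepsilon>0$ there is $k$ with the following property. Let $\mu$ be a finitely additive probability measure on the subsets of a set $\Omega$, and let $\ca F$ be a family of subsets of VC-dimension at most $d$. Then there are ultrafilters $q_1,\dots,q_k$ on $\Omega$ such that
\[\Big|\mu(F)-\frac1k\,\#\{j\mid F\in q_j\}\Big|\le\varepsilon\qquad\text{for all }F\in\ca F.\]
\end{fact}
For finite $\ca F$ this is the theorem of Vapnik and Chervonenkis \cite{VC}, and the $q_j$ can be taken principal. The general case follows by the compactness of $(\beta\Omega)^k$, compare \cite[\S4]{HP}.

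\begin{fact}\label{kazhdan}
Let $K\subset U(N)$ be a compact group and let $\eta>0$. There is $\varepsilon>0$ such that, if $G$ is amenable and $f\colon G\to K$ satisfies $\|f(gh)-f(g)f(h)\|\le\varepsilon$ for all $g,h$, then $f$ is uniformly within $\eta$ of a homomorphism $G\to K$.
\end{fact}
Indeed Kazhdan's theorem \cite{K} gives a nearby homomorphism to $U(N)$. The closure of its image is a compact group in a small neighbourhood of $K$. By \cite{MZ} it is conjugated into $K$ by an element close to the identity.

\begin{theorem}\label{vc}
Fix $n,d\in\mathbb N$, an abelian group $A$ and a finite set $A_0\subset A$. There are finitely many compact Lie groups $K_j$ and classes $u_j\in H^n(BK_j;A)$ with the following property. If $G$ is any amenable group, and $c$ is an $n$-cocycle on $G$ with values in $A_0$ and of VC-dimension at most $d$, then
\[[c]=\rho^*u_j\quad\text{in }H^n(G;A)\]
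for some $j$ and some homomorphism $\rho\colon G\to K_j$.

In particular a cohomology class of an amenable group has a representative of finite VC-dimension if and only if it is a characteristic class.
\end{theorem}
\begin{proof}
The last statement follows from the first and Lemma \ref{semialg}. For the first we may replace $A$ by the subgroup generated by $A_0$. There are then countably many pairs $(K,u)$ up to isomorphism, say $(K_j,u_j)$ for $j\in\mathbb N$. If the theorem fails, for each $i$ there is a pair $(G_i,c_i)$ as in the statement such that $[c_i]$ is not of the form $\rho^*u_j$ with $j\le i$.

Let $\ca U$ be a non-principal ultrafilter on $\mathbb N$. Let $M$ be the ultraproduct of the $G_i$, with a predicate for every {\bf internal} relation, that is, for every ultraproduct of relations on the $G_i$. The relations definable in $M$ are just the internal ones. We write $G(M)$ for the group and $G$ for its extension to a universal domain $\MM\succ M$. The $c_i$ give a definable cocycle $c$ of VC-dimension at most $d$. Left invariant means $\mu_i$ on the $G_i$ give a left invariant measure $\mu=\lim_{\ca U}\mu_i$ on the internal subsets of $G(M)$. We put $\|F\|_1=\int|F|\,d\mu$.

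Call a real function on $G(M)^r$ definable if it is a uniform limit of linear combinations of characteristic functions of internal sets. Such a function is a continuous function on the space of types, so it extends to $G^r$. Identities and weak inequalities between definable functions pass from $M$ to $\MM$. For an internal relation $R(\sigma,x)$ with sections $R_\sigma$, the function $\sigma\mapsto\mu(R_\sigma)$ is definable, as we see by rounding the values of the $\mu_i$. The extensions of these functions extend $\mu$ to a left invariant measure on the definable subsets of $G$.

Call an internal subset of $G(M)^{r+1}$ {\bf tame} if its characteristic function has finite VC-dimension. We do not require it to be translation invariant. The tame sets form a boolean algebra. Let $\ca A_r$ be the uniform closure of the real span of their characteristic functions. These algebras are closed under absolute values, under permuting variables, and under adding dummy variables.

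\begin{claim}\label{integral}
Let $f\in\ca A_{r+1}$. Then the function $\sigma\mapsto\int f(\sigma,x)\,d\mu(x)$ belongs to $\ca A_r$, and the sections $f(\sigma,\cdot)$ form a totally bounded set for $\|\cdot\|_1$.
\end{claim}
We may assume that $f$ is the characteristic function of a tame set $R$, the ultraproduct of sets $R_i$ of VC-dimension at most $e$. For an ultrafilter $q$ on $G_i$ let $R_i^q=\{\sigma\mid(R_i)_\sigma\in q\}$. On any finite set of tuples, $R_i^q$ agrees with $\{\sigma\mid(\sigma,x)\in R_i\}$ for some $x$. Hence $R_i^q$ also has VC-dimension at most $e$. Given $\varepsilon$, apply Fact \ref{approx} to $\mu_i$ and the sections of $R_i$, obtaining $q_{i1},\dots,q_{ik}$ with $k$ independent of $i$. For each $j\le k$ the ultraproduct of the sets $R_i^{q_{ij}}$ is tame, and $\mu(R_\sigma)$ is within $\varepsilon$ of the average of the characteristic functions of these $k$ sets. This proves the first assertion. For the second, apply Fact \ref{approx} to the symmetric differences of pairs of sections of $R_i$, obtaining $k'$ ultrafilters. Two sections which belong to the same ones among them differ by a set of measure at most $\varepsilon$. So the sections of each $R_i$, and hence those of $R$, fall into at most $2^{k'}$ classes of diameter at most $\varepsilon$. The claim is proved.
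\medskip

Let $\ca I_r\subset\ca A_r$ be the subalgebra of the functions invariant under left translation, and let $X_r$ be its Gelfand spectrum. Adding dummy variables makes $X_\bullet$ a semi-simplicial compact space, and $X_0$ is a point. Evaluation gives surjections $t\colon G^{r+1}\to X_r$, which factor through a continuous map $S_\bullet(G)\to X_\bullet$. By Claim \ref{integral} and the invariance of $\mu$, integration maps $\ca I_{r+1}$ to $\ca I_r$.

Let $\ca E$ be the space of the functions $F$ on $G(M)$ such that $(g,x)\mapsto F(g^{-1}x)$ belongs to $\ca I_1$.

\begin{claim}\label{section}
If $f\in\ca I_{r+1}$ and $\tau\in G(M)^{r+1}$, then $F=f(\tau,\cdot)$ belongs to $\ca E$.
\end{claim}
By invariance $F(g^{-1}x)=f(g\tau,x)$. If $R$ is tame, the binary relation $(g\tau,x)\in R$ has finite VC-dimension in $x$, hence also in $g$, so it is tame. The claim follows by approximating $f$ uniformly.
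\medskip

Next we construct the compact group. For $F\in\ca E$, the left translates $gF=F(g^{-1}\,\cdot\,)$ are the sections of an element of $\ca I_1$. By the two claims they lie in $\ca E$ and form a totally bounded set. Thus $G(M)$ acts by isometries, with relatively compact orbits, on the separated completion of $(\ca E,\|\cdot\|_1)$. The closure $\Gamma$ of its image, in the topology of pointwise convergence, is a compact group. Let $\pi\colon G(M)\to\Gamma$ be the natural map. For $F,F'\in\ca E$ we have
\begin{equation}\label{coefficient}
\|\pi(g_0^{-1}g_1)F-F'\|_1=\int|F(g_1^{-1}x)-F'(g_0^{-1}x)|\,d\mu(x),
\end{equation}
and the right side belongs to $\ca I_1$ by Claim \ref{integral}. The functions $\gamma\mapsto\|\gamma F-F'\|_1$ separate the points of $\Gamma$. By the Stone--Weierstrass theorem, $\varphi(\pi(g_0^{-1}g_1))$ belongs to $\ca I_1$ for every continuous $\varphi\colon\Gamma\to\RR$. It follows that $\pi$ extends, continuously on the types over $M$, to a surjective homomorphism $G\to\Gamma$, and that it induces a continuous map $v\colon X_\bullet\to B_\bullet\Gamma$. We are in the situation of Lemma \ref{generic}.

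\begin{claim}\label{hasjoin}
The map $v$ has a join.
\end{claim}
Let $p$ be a global type all of whose formulas have positive measure. We check \eqref{cone}. Let $\sigma,\sigma'\in G^{r+1}$ satisfy $[\sigma]=[\sigma']$, let $g_0,g_0'$ be their first entries, and let $f\in\ca I_{r+1}$. Fix $\varepsilon>0$. By Claims \ref{integral} and \ref{section} there is a finite subset of $\ca E$ such that every section of $f$ is within $\varepsilon$ of one of its members. This remains true for the sections with parameters in $\MM$. Choose $F\in\ca E$ within $\varepsilon$ of $f(g_0^{-1}\sigma,\cdot)$. The function
\[\psi(h_0,\dots,h_r)=\int|f(h_0,\dots,h_r,x)-F(h_0^{-1}x)|\,d\mu(x)\]
belongs to $\ca I_r$. Since $t(\sigma)=t(\sigma')$, we get $\psi(\sigma')=\psi(\sigma)=\psi(g_0^{-1}\sigma)\le\varepsilon$. Since $\pi(g_0)=\pi(g_0')$, equation \eqref{coefficient} gives $\|g_0F-g_0'F\|_1=0$. Hence $\|f(\sigma,\cdot)-f(\sigma',\cdot)\|_1\le2\varepsilon$, and as $\varepsilon$ is arbitrary this distance is zero.

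Now let $a\models p|M\sigma\sigma'$. If $f(\sigma,a)\ne f(\sigma',a)$, the difference of the two sections would be bounded away from zero on some formula of $p$, which has positive measure. So $f(\sigma,a)=f(\sigma',a)$ for all $f\in\ca I_{r+1}$, that is, $t(\sigma,a)=t(\sigma',a)$. The claim follows from Lemma \ref{generic}.
\medskip

The level sets of $c$ are tame and invariant, so $c$ is a locally constant cocycle on $X_\bullet$. By Claim \ref{hasjoin}, Proposition \ref{comparison} and \eqref{limit}, its class is the pull-back of some $u\in H^n(BK;A)$, where $K\subset U(N)$ is a Lie quotient of $\Gamma$. Let $\theta\colon G\to K$ be the composite homomorphism. Pulling back to $S_\bullet(G)$ we obtain
\begin{equation}\label{class}
[c]=\theta^*u\quad\text{in }H^n(S_\bullet(G);A)=H^n_M(G;A).
\end{equation}

It remains to return to the groups $G_i$. On $G(M)$ the map $\theta$ is a uniform limit of internal maps to $K$ with finite image. A diagonal choice among these gives maps $f_i\colon G_i\to K$ such that $\theta(g)=\lim_{\ca U}f_i(g_i)$ for every $g=(g_i)\in G(M)$. Since $\theta$ is a homomorphism,
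\[\lim_{\ca U}\ \sup_{g,h\in G_i}\|f_i(gh)-f_i(g)f_i(h)\|=0.\]
By Fact \ref{kazhdan} we can replace the $f_i$ by homomorphisms $\rho_i\colon G_i\to K$ with the same limit $\theta$. To a semialgebraic set $Z\subset K^r$ associate the ultraproduct of the sets $\rho_i^{-1}(Z)$. By Stone duality this defines a continuous semi-simplicial map $S_\bullet(G)\to S_\bullet(K)$. Its composite with the standard part map $S_\bullet(K)\to B_\bullet K$ is the map induced by $\theta$, because the two agree on the realized types, which are dense.

Let $w$ be the cocycle attached to $u$ by Lemma \ref{semialg}. It follows that the ultraproduct of the cocycles $w\circ\rho_i$ represents $\theta^*u$. By \eqref{class} it differs from $c$ by the coboundary of a definable cochain. By \L o\'s's theorem, $[c_i]=[w\circ\rho_i]=\rho_i^*u$ for $\ca U$-almost all $i$. But $(K,u)$ is isomorphic to some $(K_j,u_j)$, and almost all $i$ satisfy $i\ge j$. This contradicts the choice of $c_i$.
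\end{proof}

\begin{example}
Amenability cannot be dropped from either of the two main theorems. The cyclic order of the projective line gives a semialgebraic $2$-cocycle on $G=PSL_2$ with values in $\{0,\pm1\}\subset\ZZ$. On the fundamental group of a closed oriented hyperbolic surface it represents a non-zero multiple of the Euler class. So $H^2_\RR(G;\ZZ)\ne0$, although $G(\MM)$ is simple and hence $G=G^{00}$. On the surface group this class has infinite order, whereas by Chern--Weil theory its characteristic classes of positive degree are torsion.
\end{example}

\begin{corollary}
For all $n\ge1$, $d$ and $A_0$ as in Theorem \ref{vc} there is $N$ such that the following holds for every $n$-cocycle $c$ on an amenable group $G$, with values in $A_0$ and of VC-dimension at most $d$.
\begin{enumerate}
\item If $G$ has no non-trivial unitary representation of dimension at most $N$, then $c$ is a coboundary. This applies to all but finitely many non-abelian finite simple groups.
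\item If $G$ is finite, then $[c]$ is inflated from a quotient of $G$ which has an abelian normal subgroup of index at most $N$ generated by at most $N$ elements.
\end{enumerate}
\end{corollary}
\begin{proof}
Embed the finitely many groups $K_j$ in one unitary group $U(k)$. The class $[c]$ is inflated from $\rho(G)\subset U(k)$, and it vanishes if $\rho$ is trivial. By Jordan's theorem a finite subgroup of $U(k)$ has an abelian normal subgroup of index bounded in terms of $k$. That subgroup is diagonalizable, so it is generated by $k$ elements. In particular the non-abelian finite simple subgroups of $U(k)$ have bounded order.
\end{proof}

\end{document}
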